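\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nonendogeny and sensitivity to noise\\ of the mean-field forest fire model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the mean-field forest fire model of R\'ath and T\'oth depends on the arrival times of its edges. In its local version, defined on the Poisson weighted infinite tree, a cluster burns when it becomes infinite. Crane asked whether the stationary process is a measurable function of the arrival times. We prove that it is not: in two copies that are conditionally independent given these times, the root never burns at the same instant. The same holds for the process started from the empty graph, immediately after the gelation time $1$. For the model on $n$ vertices, we show that resampling a proportion $\eps$ of the edges changes the state of order $(t-1)n$ vertices at time $t\ge 1+C\eps$, for large $n$ and with constants independent of $\eps$. To obtain these results, we freeze the input of a vertex and derive a closed equation for its burning rate. Perturbing this equation gives a Volterra inequality for the rate at which two copies disagree. The mass of its kernel diverges as the copies approach each other.
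\end{abstract}

\section{Introduction}

We consider a random graph that grows and burns. The graph $\G_t$ has vertex set $\{1,\dots,n\}$ and no edge at time $0$. Each pair of vertices carries a Poisson clock of rate $1/n$, and is joined by an edge when the clock rings. Each vertex is struck by lightning at rate $\lambda_n$. A strike deletes all the edges of the cluster that is hit, and the vertices remain. This mean-field relative of the Drossel--Schwabl model \cite{DS} was introduced by R\'ath and T\'oth \cite{RT}. We always work in the critical regime
\begin{equation}\label{eq:regime}
\lambda_n\to0,\qquad n\lambda_n\to\infty .
\end{equation}

As $n\to\infty$, the proportion $v^n_k(t)$ of vertices in clusters of size $k$ converges to the solution of
\begin{equation}\label{eq:RT}
\dot v_k=\frac k2\sum_{l=1}^{k-1}v_lv_{k-l}-kv_k+\varphi(t)\ind_{\{k=1\}},\qquad \sum_{k\ge1}v_k=1,\qquad v_1(0)=1 .
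\end{equation}
The burning rate $\varphi$ is an unknown, fixed by the constraint. It vanishes before the gelation time $1$ and is positive afterwards. For all $t\ge1$, the cluster sizes have a power-law tail: the model displays self-organized criticality.

The lightning does not appear in \eqref{eq:RT}. Locally, the graph is a tree and the rule becomes: \emph{a cluster burns when it becomes infinite}. Crane \cite[Section 5]{Crane} constructed a stationary process obeying this rule on the Poisson weighted infinite tree. The rule mentions only the edges, but the construction also uses randomness sent in from infinity. In the introduction of \cite{Crane}, he asks whether the process is nevertheless measurable with respect to the arrival times of the edges. This is the \emph{endogeny problem} for the forest fire. To our knowledge it has remained open.

The notion of endogeny is due to Aldous and Bandyopadhyay \cite{AB}, who characterized it through pairs of copies driven by the same input. The closest earlier result concerns Aldous' frozen percolation \cite{Aldous}, in which infinite clusters freeze for ever. R\'ath, Swart and Terpai \cite{RST} proved that this process is not endogenous on the binary tree. R\'ath, Swart and Sz\H oke \cite{RSS} then studied a variant with discrete freezing times, where the answer depends on the discretization. These works use an exact scale invariance to solve the equation for the pair. They also use that a vertex freezes only once, so that the recursion is a minimum over the children. Neither feature is available here: a vertex burns repeatedly, and each fire decides which edges can bring the next one.

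For the forest fire itself, the results we know of describe the law of a single copy. Crane, Freeman and T\'oth \cite{CFT} identified the limit of the size of a tagged cluster. Crane, R\'ath and Yeo \cite{CRY} described the local structure at a fixed time by a critical multitype branching process. Critical windows of related models are studied in \cite{MR,RSY}.

Our first result answers Crane's question in the negative (Theorem~\ref{th:tree}). The failure is total, in the sense that two conditionally independent copies share no burning time at the root. It also occurs for the process started from the empty graph, on any time interval that goes beyond $1$. Our second result concerns the finite model (Theorem~\ref{th:finite}). We resample a proportion $\eps$ of the edges, as in the theory of noise sensitivity \cite{BKS}. The proportion of vertices that are isolated in exactly one of the two graphs is $O(\eps)$ up to time $1$. It is of order $t-1$ from time $1+C\eps$ on, however small $\eps$ is.

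Our method has parallels with the work of Cormier, Tanr\'e and Veltz \cite{CTV} on mean-field neurons. They replace the interaction by a prescribed input, and use the resets of one neuron to get a closed integral equation for its firing rate. They then perturb the kernel of this equation, and finally restore self-consistency. We take similar steps for one vertex seen in two coupled forest fires. In \cite{CTV} the perturbation has norm less than one, which yields stability. Here we find the opposite situation.

The proof has four steps. First, we freeze the law of the fires that the neighbours bring to a vertex. The burning rate then solves an equation with a critical kernel. Second, we consider two copies. A disagreement is a time interval between a fire in one copy and the corresponding fire in the other. By criticality, a disagreement longer than $g$ is passed on through about $1/g$ generations. It also creates a new disagreement whenever the edge to the parent arrives inside it. For the process started from the empty graph, the rate $\Gamma$ of these creations satisfies
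\begin{equation}\label{eq:intro}
\Gamma(u)\ge c\int_1^u\frac{u-t}{(u-t+\theta(u))^2}\,\Gamma(t)\,dt ,
\end{equation}
where $\theta(u)$ measures the distance between the copies at time $u$. Third, we observe that the kernel has mass of order $\log(1/\theta)$. We deduce that a distance $\theta$ doubles within a time of order $\theta$. Fourth, we show that these estimates apply to every limit point of the finite model.

The paper is organized as follows. Section~\ref{sec:results} states the results, and Section~\ref{sec:tech} collects deterministic lemmas. Section~\ref{sec:frozen} studies a vertex with frozen input. The stationary case is treated in Section~\ref{sec:stat} and the time-dependent case in Section~\ref{sec:empty}. Theorems~\ref{th:tree} and~\ref{th:finite} are proved in Sections~\ref{sec:tree} and~\ref{sec:finite}.

\section{Notations and results}\label{sec:results}

The time set $\TT$ is either $\R$ or $[0,t_*]$ with $t_*>1$. For $s\in\TT$, let $\TT_s:=\{t\in\TT:t>s\}\cup\{\infty\}$. Times later than $t_*$ are recorded as $\infty$.

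A \emph{configuration} is a countable set $\xi$ of pairs $(r,t)$ with $r\in\TT$ and $t\in\TT_r$. We call $r$ the \emph{arrival} and $t$ the \emph{end} of the pair. It represents an edge that reaches a given vertex at time $r$. This edge brings a fire at time $t$, unless the vertex has burnt in between.

\begin{definition}
The burning set $\B=\B(\xi)\subset\TT$ is characterized by
\[
t\in\B\iff\text{there is }(r,t)\in\xi\text{ with }\B\cap(r,t)=\emptyset .
\]
We write $N(s):=\min\{t\in\B:t>s\}$, with $\min\emptyset=\infty$.
\end{definition}

Lemma~\ref{lem:det} shows that $\B$ is well defined for all the configurations we use.

\begin{definition}
A measurable family $F=(F_s)_{s\in\TT}$ of probability measures on $\TT_s$ is a \emph{solution} if, when $\xi$ is a Poisson process of intensity $dr\,F_r(dt)$, the variable $N(s)$ has law $F_s$ for every $s$. The intensity measure of $\B(\xi)$ is then called the burning intensity. We set $H(s,t):=F_s((t,\infty])$.
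\end{definition}

\begin{assumption}\label{ass}
We are in one of the following two cases.
\begin{itemize}
\item[(S)] Stationary case: $\TT=\R$ and $H(s,s+x)=1-\tanh(x/2)$ for all $s\in\R$, $x\ge0$.
\item[(E)] Start from the empty graph: $\TT=[0,t_*]$, and $F$ is a solution with burning intensity $\varphi(t)dt$. The function $\varphi$ vanishes on $[0,1)$ and lies between two positive constants on $[1,t_*]$.
\end{itemize}
\end{assumption}

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item The family $F$ in (S) is a solution, with burning intensity $\frac12dt$.
\item Let $(v,\varphi)$ solve \eqref{eq:RT}. Consider the process that starts at time $s$ with law $v(s)$ and jumps from $k$ to $k+l$ at rate $kv_l(t)$ at time $t$. Let $F_s$ be the law of its explosion time. Then $F$ satisfies (E), with the function $\varphi$ of \eqref{eq:RT}.
\end{enumerate}
\end{proposition}

These are the laws of the explosion times of the cluster growth processes of \cite{Crane} and \cite{CFT}. We include a proof for completeness.

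\subsection*{The forest fire on the tree}

Let $\omega$ be the following rooted tree with marked edges. The children $y$ of each vertex are indexed by the points $s(y)$ of an independent Poisson process of rate $1$ on $\TT$. The mark $s(y)$ is the arrival time of the edge between $y$ and its parent. We denote the root by $o$ and the subtree of a vertex $x$ by $\omega_x$.

Fix $h\ge1$. Give the vertices of generation $h$ independent burning sets, distributed as $\B(\xi)$ for a Poisson process $\xi$ of intensity $dr\,F_r(dt)$. For the earlier generations, define
\begin{equation}\label{eq:rec}
\B_x:=\B\big(\{(s(y),N_y(s(y))):\ y\text{ is a child of }x\}\big),
\end{equation}
where $N_y$ is associated with $\B_y$.

This recursion describes the forest fire on the first $h$ generations, with ignitions at generation $h$. Indeed, until the edge above $y$ has arrived and burnt, the subtree of $y$ evolves as if this edge were absent. Hence $\B_x$ is the set of times at which $x$ would burn in $\omega_x$, and $\B_o$ is the true set of burning times of the root.

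Since $F$ is a solution, these laws are consistent in $h$. Kolmogorov's theorem gives a family $(\B_x)$ satisfying \eqref{eq:rec} at every vertex, as in \cite{Aldous,AB}. The subtrees of the children of $o$, with their burning sets, are independent copies of the whole system, and are independent of the arrival times at $o$. In case (S), this is the stationary forest fire of \cite{Crane}.

\begin{theorem}\label{th:tree}
Grant Assumption~\ref{ass}.
\begin{enumerate}
\item In case (S), $\B_o$ is not almost surely equal to a measurable function of $\omega$. In case (E), the same holds for $\B_o\cap[0,t]$, for every $t\in(1,t_*]$.
\item In both cases, let $(\B_x)$ and $(\B'_x)$ be two copies that are conditionally independent given $\omega$. Then $\B_o\cap\B_o'=\emptyset$ almost surely.
\end{enumerate}
\end{theorem}

\subsection*{The finite model}

Fix $\eps\in(0,1/2]$. Give each pair of vertices of $\{1,\dots,n\}$ three independent Poisson clocks: a common clock of rate $(1-\eps)/n$ and, for $i=1,2$, a clock of kind $i$ of rate $\eps/n$. The forest fire $\G^i$ starts from the empty graph and uses the common clocks and those of kind $i$.

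The lightning processes of the two graphs are jointly independent of the clocks. They may be equal, independent, or coupled in any other way. Let $I_n(t)$ be the proportion of vertices that are isolated in exactly one of $\G^1_t$ and $\G^2_t$.

\begin{theorem}\label{th:finite}
Let $t_*>1$. There are constants $c,C>0$, depending only on $t_*$, such that the following holds for every $\eps\in(0,1/2]$ and every sequence $(\lambda_n)$ satisfying \eqref{eq:regime}:
\begin{align*}
\forall t\in[0,t_*],&\qquad \lim_{n\to\infty}\Pro\big(I_n(t)\le C(\eps+(t-1)_+)\big)=1,\\
\forall t\in[1+C\eps,t_*],&\qquad \lim_{n\to\infty}\Pro\big(I_n(t)\ge c(t-1)\big)=1 .
\end{align*}
\end{theorem}

\begin{remark}
The two graphs differ by at least $nI_n(t)/2$ edges, whereas their inputs differ by about $\eps tn$ rings. Without fires, $I_n(t)$ would be $O(\eps)$ on all of $[0,t_*]$. The theorem lets $n\to\infty$ at fixed $\eps$. By a diagonal argument, it extends at fixed $t$ to sequences $\eps_n$ that tend to $0$ slowly enough. We do not treat the finite model with $\eps=0$ and independent lightning.
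\end{remark}

\subsection*{Couplings}

Both theorems follow from a statement on pairs. Let $\eps\in[0,1/2]$. Let $m=(m_s)$ be a measurable family of probability measures on $\TT_s^2$, both marginals of $m_s$ being $F_s$. We write $(T,T')$ for the coordinates. Set
\[
\kappa_r:=(1-\eps)m_r+\eps F_r\otimes\delta_\infty+\eps\,\delta_\infty\otimes F_r .
\]
Let $\Pi$ be a Poisson process of triples $(r,t,t')$ with intensity $dr\,\kappa_r(dt,dt')$. The pairs $(r,t)$ define $\B$ and $N$, and the pairs $(r,t')$ define $\B'$ and $N'$.

\begin{definition}
The family $m$ is an $\eps$-coupling if $(N(s),N'(s))$ has law $m_s$ for every $s$. We then set
\[
d(s,u):=m_s(T\wedge T'\le u<T\vee T'),\qquad D(u):=\int_{s<u}d(s,u)\,ds .
\]
\end{definition}

\begin{theorem}\label{th:key}
Grant Assumption~\ref{ass}. There are $c,C>0$, depending only on $F$, such that every $\eps$-coupling with $\eps>0$ satisfies the following.
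\begin{enumerate}
\item In case (S), if $m$ is invariant under time shifts and $\eps\le c$, then $D(u)\ge c$ for all $u$.
\item In case (E), $D(t)\ge c(t-1)$ for all $t\in[1+C\eps,t_*]$.
\end{enumerate}
\end{theorem}

\section{Technical notations and lemmas}\label{sec:tech}

The letters $c$ and $C$ denote positive constants that depend only on $F$ and may change from line to line. For a measure $m_s$ on pairs, $\hat m_s$ is the sum of $m_s$ and of its image under $(t,t')\mapsto(t',t)$. Thus $d(s,u)=\hat m_s(T\le u<T')$. Since the two marginals are equal,
\begin{equation}\label{eq:Q}
Q(s,u):=m_s(T\wedge T'>u)=H(s,u)-\tfrac12d(s,u).
\end{equation}

We use the Mecke formula \cite[Theorems 4.1 and 4.4]{LP}. For a Poisson process $\Pi$ of $\sigma$-finite intensity $\kappa$ and a measurable $\Phi\ge0$, it reads
\[
\E\sum_{x\in\Pi}\Phi(x,\Pi)=\int\kappa(dx)\,\E\Phi(x,\Pi\cup\{x\}),
\]
and likewise for sums over pairs of distinct points.

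Call a pair $(r,t)\in\xi$ \emph{forced} if $t<\infty$ and no end of $\xi$ lies in $(r,t)$.

\begin{lemma}\label{lem:det}
Suppose that finitely many pairs of $\xi$ end in each bounded interval. If $\TT=\R$, suppose also that there are forced pairs with arbitrarily early ends. Then $\B(\xi)$ exists and is unique.

Moreover, let $N^+$ be associated with $\xi^+:=\xi\cup\{(r,t)\}$, let $s\in\TT$ and let $a:=r\wedge s$.
\begin{enumerate}
\item[(a)] If $s<t<\infty$ and $t$ is not an end of $\xi$, then $N^+(s)=t$ if and only if $N(a)>t$.
\item[(b)] If $t>s$ and $N(a)>s$, then $N^+(s)=t\wedge N(a)$.
\item[(c)] If $t\le s$ and $N(r)>s$, then $N^+(s)\ge N(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether an end belongs to $\B$ depends only on the earlier points of $\B$. On $[0,t_*]$, the set is therefore built by induction over the ends. On $\R$, the end $t_0$ of a forced pair must belong to $\B$, and the same induction determines $\B\cap[t_0,\infty)$. The set built from $t_0$ contains the ends of all later forced pairs. So the sets built from different forced pairs are consistent, and they define $\B$.

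The construction shows that $\B(\xi^+)$ and $\B(\xi)$ agree before time $t$. This gives (a). It also gives (b) when $N(a)<t$. If $N(a)\ge t$ and $t$ is finite, no burning time lies in $(a,t)$, so $t\in\B(\xi^+)$ and $N^+(s)=t$. If $N(a)=t=\infty$, then $N^+(s)=\infty$. This proves (b).

In (c), we have $t\in\B(\xi^+)$. Any later point $t_1$ of $\B(\xi^+)$ is thus the end of a pair $(r_1,t_1)\in\xi$ with $r_1\ge t>r$. By definition, $\B(\xi)$ meets $(r_1,t_1]$. Hence $t_1\ge N(r)$.
\end{proof}

Our Poisson configurations satisfy these hypotheses almost surely. In case (E) they are finite. In case (S) the finite ends form a Poisson process of rate $1$. The forced pairs have positive intensity, so their ends are unbounded below by ergodicity.

\section{Study of a vertex with frozen input}\label{sec:frozen}

\subsection{The equation for the burning rate}

\begin{proof}[Proof of Proposition~\ref{prop:examples}, point 1]
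The points of $\B$ after time $0$ are stopping times for the filtration generated by the pairs that have already arrived. After a burning time $t_0$, the next one is the smallest end among the pairs that arrive from $t_0$ on. The spacings are therefore independent, with survival function
\[
\exp\Big(-\int_0^x\tanh(y/2)\,dy\Big)=\cosh^{-2}(x/2)
\]
and mean $2$. By stationarity and the renewal theorem, $\B$ has intensity $\frac12$ and $N(s)-s$ has density $\frac12\cosh^{-2}(x/2)$. This is the law in (S).
\end{proof}

\begin{lemma}\label{lem:single}
Grant Assumption~\ref{ass}. On finite times, $F_s$ has a density $f(s,\cdot)$. It can be chosen so that, for almost every $t$ and all $s<t$,
\begin{equation}\label{eq:rate}
f(s,t)=\int_{r<t}H(r\wedge s,t)\,f(r,t)\,dr .
\end{equation}
In case (E), $f(s,t)=0$ for $t<1$ and $c\le f(s,t)\le C$ for $t\ge1$.
\end{lemma}

\begin{proof}
On finite times, $F_s$ is dominated by the burning intensity, so it has a density. In particular, distinct pairs have distinct finite ends almost surely. Decompose the event $\{N(s)\in dt\}$ according to the pair that ends at $N(s)$. The Mecke formula and Lemma~\ref{lem:det}(a) show that the right-hand side of \eqref{eq:rate} is a density of $F_s$. We take it as our version of $f$.

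In case (E), the same argument gives $\varphi(t)=\int_0^tH(r,t)f(r,t)\,dr$. Moreover, $H\ge e^{-t_*}$, which is the probability that $\xi$ is empty. Hence $e^{-t_*}\varphi(t)\le f(s,t)\le\varphi(t)$.
\end{proof}

Equation \eqref{eq:rate} says that $f(\cdot,t)$ is an eigenfunction, with eigenvalue one, of the symmetric kernel $H(r\wedge s,t)$. This kernel depends only on the past of $t$. The relation is a counterpart of the criticality found in \cite{CRY}.

\subsection{The perturbed equation}

\begin{proposition}\label{prop:pair}
Let $m$ be an $\eps$-coupling and $s\in\TT$. The following inequalities hold, and so do those obtained by exchanging the two copies.
\begin{enumerate}
\item For every measurable $\Phi\ge0$,
\begin{equation}\label{eq:V1}
\int_{t<t'}\Phi\,dm_s\ge\int dr\int_{s<t<t'}\kappa_r(dt,dt')\int_{y\wedge y'>t}m_{r\wedge s}(dy,dy')\,\Phi(t,t'\wedge y').
\end{equation}
\item Let $u=u(t)\in\TT$ be measurable, with $u\ge t$. As measures in the finite variable $t>s$,
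\begin{equation}\label{eq:V2}
m_s(T\in dt,\,T'>u)\ge\int_{r<t}dr\,Q(r\wedge s,u)\,\kappa_r\big(T\in dt,\,T'\notin(s,u]\big).
\end{equation}
\end{enumerate}
Finally, $Q>0$ everywhere, and $Q\ge c$ in case (E).
\end{proposition}

\begin{proof}
Almost surely, at most one point of $\Pi$ has its first end equal to a finite value of $N(s)$. We sum over this point and use the Mecke formula. So add a point $(r,t,t')$ with $s<t<\infty$ to $\Pi$. Before the addition, $(y,y'):=(N(r\wedge s),N'(r\wedge s))$ has law $m_{r\wedge s}$.

If $t<t'$ and $y\wedge y'>t$, Lemma~\ref{lem:det}(b) shows that the new value of $(N(s),N'(s))$ is $(t,t'\wedge y')$. This proves \eqref{eq:V1}.

Suppose now that $y\wedge y'>u$, an event of probability $Q(r\wedge s,u)$. The new value of $N(s)$ is again $t$. The new value of $N'(s)$ exceeds $u$, by Lemma~\ref{lem:det}(b) if $t'>u$ and by Lemma~\ref{lem:det}(c) if $t'\le s$. This proves \eqref{eq:V2}.

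Finally, $Q(s,u)$ is at least the probability that no point of $\Pi$ has an end in $(s,u]$. This probability is positive, and it is at least $e^{-2t_*}$ in case (E).
\end{proof}

In \eqref{eq:V2}, the term $T'>u$ transmits an existing disagreement. The term $T'\le s$ creates a new one.

\section{Instability in the stationary case}\label{sec:stat}

We prove point 1 of Theorem~\ref{th:key}. Let $m$ be a shift-invariant $\eps$-coupling with $\eps>0$. We identify it with $m_0$, the law of a pair $(X,X')$. We write $f(x)$, $H(x)$, $d(x)$ and $Q(x)$ for the values at $(0,x)$. Then $f(x)=\frac12\cosh^{-2}(x/2)$, $H(x)=2/(1+e^x)$, and
\begin{equation}\label{eq:explicit}
\begin{gathered}
\tfrac12e^{-x}\le f(x)\le2e^{-x},\qquad e^{-x}\le H(x)\le2e^{-x},\qquad H(x+g)\ge e^{-g}H(x),\\
\int_0^\infty f(x)H(x\vee z)\,dx=f(z).
\end{gathered}
\end{equation}

Let $L\ge4$ be a constant to be chosen, and $\delta:=e^{-L}$. Suppose that
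\begin{equation}\label{eq:small}
\eps\le\delta\qquad\text{and}\qquad\sup_xd(x)\le\delta^2 .
\end{equation}
We shall reach a contradiction. The constants $c$ below do not depend on $L$. For $g\in[0,1]$, define
\[
\tau(g):=\int_{z\le L,\ z'>z+g}f(z)\,\hat m(dz,dz'),\qquad
M:=\int_{z\le1,\ 0<z'-z\le1}(z'-z)\,\hat m(dz,dz').
\]

\medskip\noindent\textbf{Claim 1.} $(g+7\delta)\,\tau(g)\ge cM$ for all $g\in[0,1]$.

Apply \eqref{eq:V2} with $s=0$, $t=x$, $u=x+g$ and $z=t-r$, and add the two orders. Since $\kappa\ge(1-\eps)m$, we get
\[
\hat m(X\in dx,\,X'>x+g)\ge(1-\eps)\,dx\int Q\big((x\vee z)+g\big)\big(\ind_{\{z'>z+g\}}+\ind_{\{z'\le z-x\}}\big)\,\hat m(dz,dz').
\]
For $x,z\le L$, \eqref{eq:Q}, \eqref{eq:explicit} and \eqref{eq:small} give
\[
Q\big((x\vee z)+g\big)\ge(1-2\delta)e^{-g}H(x\vee z),\qquad
\int_0^Lf(x)H(x\vee z)\,dx=f(z)-\tfrac12H(L)^2\ge(1-4\delta)f(z).
\]
Multiply the inequality for $\hat m$ by $f(x)$ and integrate over $x\le L$. The left-hand side becomes $\tau(g)$. The first indicator contributes at least $(1-g-7\delta)\tau(g)$.

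For the second indicator, keep only the region $z'\le1$, $0<z-z'\le1$. There $x$ ranges over $(0,z-z']$, and both $f(x)$ and $Q(z+g)$ are at least $c$. By the symmetry of $\hat m$, the contribution is at least $cM$. The claim follows.

\medskip\noindent\textbf{Claim 2.} $M\ge c\int_0^1\tau(g)\,dg$.

Apply \eqref{eq:V1} with $s=0$ and $\Phi(x,x')=(x'-x)\ind_{\{x\le1,\,x'-x\le1\}}$. Take a point $(r,t,t')$ with $t=x\le1$, $z:=t-r\le L$ and $z':=t'-r>z$. Put $b:=x\vee z$. In the inner integral of \eqref{eq:V1}, shifted to start at time $0$, keep only the event $\{X>b,\ b+\frac12<X'\le b+1\}$. Its probability is at least
\[
H(b+\tfrac12)-H(b+1)-d(b)\ge\tfrac14e^{-b-1}-\delta^2\ge\tfrac18e^{-b-1}\ge cf(z).
\]
On this event, $\Phi$ equals $(z'-z)\wedge(X'-b)$, which is at least $\frac12\big((z'-z)\wedge1\big)$. Integrating over $x\in(0,1]$ and adding the two orders gives
\[
M\ge c\int_{z\le L,\ z<z'}f(z)\big((z'-z)\wedge1\big)\,\hat m(dz,dz')=c\int_0^1\tau(g)\,dg .
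\]

\medskip\noindent\textbf{Conclusion.}
Keeping only the term $\eps F_r\otimes\delta_\infty$ in \eqref{eq:V2} shows that $\tau(1)>0$. Hence $M>0$ by Claim 2. The two claims then give
\[
M\ge cM\int_0^1\frac{dg}{g+7\delta}\ge cM(L-\log7),
\]
which is false if $L$ is a large enough absolute constant.

For this $L$ and for $0<\eps\le\delta$, we conclude that $\sup_xd(x)>\delta^2$. Since $f\le\frac12$, the function $d$ is $1$-Lipschitz. Therefore $D(u)=\int_0^\infty d(x)\,dx\ge\delta^4/2$. \qed

\section{Instability in the time-dependent case}\label{sec:empty}

In this section we grant (E), and $m$ is an $\eps$-coupling with $\eps\in[0,1/2]$. A uniform smallness assumption such as \eqref{eq:small} is no longer enough, since the disagreement could be concentrated near the final time. We have to follow its size at each time.

Let
\[
\mu(dt,du):=\ind_{\{t<u\}}\int_0^{t_*}\hat m_s(dt,du)\,ds .
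\]
By Lemma~\ref{lem:single}, $\mu$ is carried by $\{t\ge1\}$, and its two marginals have bounded densities on finite times. By disintegration, we can define jointly measurable functions $\tau,\beta\le C$ on $\{t\le u\le t_*\}$ by
\[
\tau(t,u)\,dt=\mu(dt,(u,\infty]),\qquad\beta(t,u)\,du=\mu([0,t],du).
\]
We also set
\[
\Gamma(u):=\int_0^u\beta(t,u)\,dt,\qquad D^*(u):=\sup_{t\le u}D(t),\qquad\theta(u):=\eps+\sup_{s\le u}d(s,u).
\]
We extend $\Gamma$ by $0$ to negative times. It vanishes before time $1$, and
\begin{equation}\label{eq:ident}
\Gamma(u)\,du=\int(u-t)\,\mu(dt,du),\qquad D(u)=\mu(t\le u<t')=\int_1^u\tau(t,u)\,dt .
\end{equation}
In particular, $D$ is $C$-Lipschitz and vanishes on $[0,1]$.

\subsection{The size of the perturbation}

\begin{lemma}\label{lem:theta}
For all $u$, $\theta(u)\le C(\eps+D^*(u))$.
\end{lemma}

\begin{proof}
Fix $s\le u$. Let $P$ consist of $s$, $u$ and the arrival times of $\Pi$ in $[0,u]$. Say that $p$ separates a point $(r,t,t')$ if $t\wedge t'\le p<t\vee t'$.

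A fixed $p\le u$ separates on average at most $D^*(u)+2\eps t_*$ points. The arrival time of a point never separates that point. By the Mecke formula, some $p\in P$ separates some point with probability at most $C(\eps+D^*(u))$.

Suppose that this does not happen. Let $\sigma_k$ and $\sigma'_k$ be the successive points of $\B$ and $\B'$, with $\sigma_0=\sigma'_0=0$. For $p\in P$, we have $\sigma_{k+1}\le p$ if and only if some point has $r\ge\sigma_k$ and $t\le p$. Such an $r$ belongs to $P$. By induction on $k$, it follows that $\sigma_k\le p$ if and only if $\sigma'_k\le p$, for all $p\in P$.

Taking $p=s$ and $p=u$, we see that $\B$ meets $(s,u]$ if and only if $\B'$ does. Hence $d(s,u)\le C(\eps+D^*(u))$.
\end{proof}

\subsection{The Volterra inequality}

\begin{proposition}\label{prop:volterra}
For every $u\in(1,t_*]$ and almost every $t\in(1,u)$,
\begin{equation}\label{eq:B1}
\tau(t,u)\ge c\,\frac{\Gamma(t)+\eps}{u-t+\theta(u)} .
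\end{equation}
For almost every $u\in(1,t_*]$,
\begin{equation}\label{eq:B2}
\Gamma(u)\ge c\int_1^u\tau(t,u)\,\frac{u-t}{u-t+\theta(u)}\,dt .
\end{equation}
In particular, \eqref{eq:intro} holds for almost every $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q} and the bound on $f$, we have $Q(a,u)\ge H(a,t)-C(u-t)-\theta(u)$ for $a<t\le u$. Together with \eqref{eq:rate}, this gives, for almost every $t\ge1$ and all $r<t\le u$,
\begin{equation}\label{eq:defect}
(1-\eps)\int_0^tf(s,t)\,Q(r\wedge s,u)\,ds\ge f(r,t)-C\big(u-t+\theta(u)\big).
\end{equation}

\medskip\noindent\textbf{Step 1: proof of \eqref{eq:B1}.}
Fix $u$, and let $\alpha_s(dt):=\hat m_s(T\in dt,T'>u)$ for $t\in(s,u]$. Adding the two orders in \eqref{eq:V2} gives
\[
\alpha_s(dt)\ge\int_0^tQ(r\wedge s,u)\Big[(1-\eps)\alpha_r(dt)+2\eps f(r,t)\,dt+(1-\eps)\hat m_r(T\in dt,T'\le s)\Big]dr .
\]
Multiply by $f(s,t)$ and integrate over $s\in(0,t)$. By \eqref{eq:defect}, the first term on the right is at least
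\[
\int_0^tf(r,t)\,\alpha_r(dt)\,dr-C\big(u-t+\theta(u)\big)\tau(t,u)\,dt .
\]
The integral here is a finite measure, and it cancels the left-hand side.

In the other two terms, we use $f\ge c$ and $Q\ge c$. The second term is at least $c\eps\,dt$. By the symmetry of $\hat m_r$, the third is at least $c\big(\int_0^t\beta(s,t)\,ds\big)dt=c\,\Gamma(t)\,dt$. This proves \eqref{eq:B1}.

\medskip\noindent\textbf{Step 2: a fire in one copy only.}
Let $c_1>0$ be a lower bound for $\int_0^uf(r,u)\,dr$ on $[1,t_*]$. We claim that, for $t\ge1$ and $a<t$, as measures in $u\in(t,t_*]$,
\begin{equation}\label{eq:onepoint}
m_a(T>t,\,T'\in du)\ge c\,\big(c_1-\beta(t,u)\big)_+\,du,
\end{equation}
and likewise with the copies exchanged.

Indeed, suppose that $\Pi$ consists of a single point, whose two ends are later than $t$. Then $(N(a),N'(a))$ is the pair of its ends. So the left-hand side of \eqref{eq:onepoint} is at least
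\[
e^{-2t_*}(1-\eps)\int m_r(T>t,T'\in du)\,dr .
\]
Moreover, $\int m_r(T'\in du)\,dr\ge c_1\,du$ and $\int m_r(T\le t,T'\in du)\,dr\le\beta(t,u)\,du$. This gives \eqref{eq:onepoint}.

\medskip\noindent\textbf{Step 3: proof of \eqref{eq:B2}.}
In \eqref{eq:V1}, we keep two disjoint ways of having $t'\wedge y'=u$. The first is $t'=u<y\wedge y'$. The second is $y'=u<t'$ with $y>t$. Add the two orders and use \eqref{eq:onepoint}. On $\{s<t<u\le t_*,\ t\ge1\}$, we obtain
\[
\hat m_s(dt,du)\ge(1-\eps)\int_0^tQ(r\wedge s,u)\,\hat m_r(dt,du)\,dr+c\,\tau(t,u)\big(c_1-\beta(t,u)\big)_+\,dt\,du .
\]
Multiply by $f(s,t)$, integrate over $s\in(0,t)$ and use \eqref{eq:defect}. The same cancellation as in Step 1 yields
\[
\big(u-t+\theta(u)\big)\,\mu(dt,du)\ge c\,\tau(t,u)\big(c_1-\beta(t,u)\big)_+\,dt\,du .
\]
Now multiply by $(u-t)/(u-t+\theta(u))^2\cdot(u-t+\theta(u))$, that is, by $(u-t)/(u-t+\theta(u))$, and integrate over $t$. By \eqref{eq:ident} and the bound $\tau\le C$,
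\[
\Gamma(u)\ge c\,c_1\int_1^u\tau(t,u)\,\frac{u-t}{u-t+\theta(u)}\,dt-C\int_1^u\beta(t,u)\,dt .
\]
The last integral is $\Gamma(u)$. Moving it to the left-hand side proves \eqref{eq:B2}.
\end{proof}

We record two consequences. Integrating \eqref{eq:B1} gives, for every $u\in(1,t_*]$,
\begin{equation}\label{eq:B3}
D(u)\ge c\int_1^u\frac{\Gamma(t)+\eps}{u-t+\theta(u)}\,dt .
\end{equation}
Next, since $\tau\le C$, at least half of $D(u)=\int\tau(t,u)\,dt$ comes from the region $u-t\ge D(u)/(2C)$. So \eqref{eq:B2} gives, for almost every $u$ with $D(u)>0$,
\begin{equation}\label{eq:B4}
\Gamma(u)\ge c\,\frac{D(u)^2}{D(u)+\theta(u)} .
\end{equation}

\subsection{Linear growth}

\begin{proposition}\label{prop:growth}
Suppose that $D^*(t_0)>0$ and $D^*(t_0)\ge\eps$ for some $t_0\in(1,t_*]$. Then
\[
\forall t\in[t_0,t_*],\qquad D^*(t)\ge c(t-t_0)\quad\text{and}\quad D(t)\ge c\,\frac{D^*(t)^2}{t-1}.
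\]
\end{proposition}

\begin{proof}
Let $u_0\in[t_0,t_*]$ and $\ell:=D^*(u_0)$. Choose $u_1\le u_0$ with $D(u_1)=\ell$.

\medskip\noindent\textbf{Step 1: the initial mass.}
By Lemma~\ref{lem:theta}, $\theta\le C\ell$ on $[1,u_0]$. As $D$ is Lipschitz, $D\ge\ell/2$ on $[u_1-c\ell,u_1]$. So \eqref{eq:B4} gives
\begin{equation}\label{eq:seed}
\int_{u_1-\ell}^{u_1}\Gamma(t)\,dt\ge c\ell^2 .
\end{equation}
By \eqref{eq:B3}, $D(u_0)\ge c\ell^2/(u_0-1+C\ell)$. Since $\ell\le C(u_0-1)$, this is the second inequality of the proposition.

\medskip\noindent\textbf{Step 2: doubling.}
We show that there is a constant $\Lambda$ such that $D^*(u_0+\Lambda\ell)\ge2\ell$ whenever $u_0+\Lambda\ell\le t_*$.

Suppose not. Then $\theta\le C\ell$ on $[1,u_0+\Lambda\ell]$, with $C$ independent of $\Lambda$. Set $\gamma(x):=\Gamma(u_1+\ell x)/\ell$ for $x\in[-1,\Lambda]$. Then \eqref{eq:intro} and \eqref{eq:seed} become a convolution inequality with an initial mass:
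\[
\gamma(x)\ge c_2\int_{-1}^xk(x-x')\,\gamma(x')\,dx'\quad\text{a.e.},\qquad k(x):=\frac x{(1+x)^2},\qquad\int_{-1}^0\gamma\ge c_3 .
\]
The constants $c_2,c_3>0$ do not depend on $\Lambda$.

Since $k$ is not integrable, we can choose $A$ with $c_2\int_0^Ak\ge2$. Integrating the inequality gives
\[
\int_{-1}^{x+A}\gamma\ge2\int_{-1}^x\gamma\qquad\text{whenever } -1\le x\le\Lambda-A .
\]
Hence $\int_{-1}^{jA}\gamma\ge2^jc_3$ for every integer $j\le\Lambda/A$. By \eqref{eq:B3},
\[
D(u_1+jA\ell)\ge c\,\ell\,\frac{2^j}{jA+1}.
\]
Choose $j$ so that the right-hand side is at least $2\ell$, and take $\Lambda:=jA$. This is a contradiction.

\medskip\noindent\textbf{Step 3: iteration.}
Define $w_0:=t_0$ and $w_{i+1}:=w_i+\Lambda D^*(w_i)$, as long as $w_i\le t_*$. By Step 2, $D^*(w_{i+1})\ge2D^*(w_i)$ when $w_{i+1}\le t_*$. Given $t\in[t_0,t_*]$, let $i$ be the last index with $w_i\le t$. Then
\[
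t-t_0\le\Lambda\sum_{j\le i}D^*(w_j)\le2\Lambda D^*(w_i)\le2\Lambda D^*(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}, point 2]
Let $t_0:=1+\Lambda_0\eps\le t_*$, where $\Lambda_0$ is a constant. If $D^*(t_0)<\eps$, then $\theta(t_0)\le C\eps$ by Lemma~\ref{lem:theta}. In that case \eqref{eq:B3} gives $D(t_0)\ge c\eps\log(1+\Lambda_0/C)$, which is impossible for $\Lambda_0$ large enough.

Fix such a $\Lambda_0$, so that $D^*(t_0)\ge\eps$. For $t\in[1+2\Lambda_0\eps,t_*]$, Proposition~\ref{prop:growth} gives $D^*(t)\ge c(t-1)$, and then $D(t)\ge c(t-1)$.
\end{proof}

\section{Nonendogeny: proof of Theorem~\ref{th:tree}}\label{sec:tree}

\textbf{Step 1: proof of point 1.}
In case (E), we record all times later than $t$ as $\infty$. This preserves Assumption~\ref{ass} and the recursion \eqref{eq:rec}, now with horizon $t$.

Suppose that $\B_o=\Psi(\omega)$ almost surely, with $\Psi$ measurable. Then $\B_x=\Psi(\omega_x)$ for every $x$. So $\Psi$ satisfies \eqref{eq:rec} for almost every $\omega$.

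Consider a tree in which each vertex has common children at rate $1-\eps$, and children of kind $i$ at rate $\eps$ for $i=1,2$. Let $\omega^i$ be the part that can be reached from the root through common edges and edges of kind $i$. Each $\omega^i$ has the law of $\omega$. Let $m_s$ be the joint law of the first points of $\Psi(\omega^1)$ and $\Psi(\omega^2)$ after time $s$.

Applying \eqref{eq:rec} at the root of both trees shows that $m$ is an $\eps$-coupling. In case (S), the law of $(\omega,\B_o)$ is shift-invariant. Hence $\Psi$ commutes almost surely with each fixed shift, and $m$ is shift-invariant.

Any bounded measurable function of $\omega$ can be approximated in $L^1$ by functions of a finite subtree: the one made of the first $h$ generations and the edges arriving in $[-h,h]$. For fixed $h$, these subtrees of $\omega^1$ and $\omega^2$ coincide with probability tending to $1$ as $\eps\to0$.

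It follows that $d(s,u)\to0$ for all $s<u$. Since $d\le2H$, dominated convergence gives $D(u)\to0$. This contradicts Theorem~\ref{th:key}.

\medskip\noindent\textbf{Step 2: conditionally independent copies.}
Let $m_s$ now be the joint law of the first points of $\B_o$ and $\B'_o$ after $s$. Given $\omega$, the subtrees of the children of $o$ carry independent burning sets. So $m$ is a $0$-coupling, and it is shift-invariant in case (S).

Suppose that $D$ vanishes up to some time $t$. By continuity, $d(s,u)=0$ for all $s<u\le t$, so the two sets agree almost surely up to $t$. Being conditionally independent, they are then measurable with respect to $\omega$ up to $t$.

By Step 1, we conclude that $D$ is a positive constant in case (S). In case (E), we get $D^*(t)>0$ for all $t>1$, and Proposition~\ref{prop:growth} gives $D(t)>0$.

Now fix $t$ with $D(t)>0$. By \eqref{eq:V2},
\[
d(a,t)\ge\int Q(r\wedge a,t)\,\hat m_r(a<T\le t<T')\,dr .
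\]
Since $Q>0$, this is positive for all $a\le1$ in case (E), and for all sufficiently negative $a$ in case (S). Therefore, for almost every $t$ at which $f(\cdot,t)$ is positive,
\begin{equation}\label{eq:pos}
\forall r<t,\qquad\int_{s<t}f(s,t)\,d(r\wedge s,t)\,ds>0 .
\end{equation}

\medskip\noindent\textbf{Step 3: proof of point 2.}
Let $e_s(dt):=m_s(T=T'\in dt)$ on finite times. Almost surely, no two distinct points of $\Pi$ have a finite end in common. So a common burning time comes from a single point. The Mecke formula and Lemma~\ref{lem:det}(a) give
\[
e_s(dt)=\int_{r<t}Q(r\wedge s,t)\,e_r(dt)\,dr\qquad(t>s).
\]
Multiply by $f(s,t)$ and integrate over $s<t$. All the measures involved are locally finite, since $e_s\le F_s$. By \eqref{eq:Q} and \eqref{eq:rate},
\[
\int_{r<t}dr\,e_r(dt)\int_{s<t}f(s,t)\,d(r\wedge s,t)\,ds=0 .
\]
By \eqref{eq:pos}, $e_r=0$ for almost every $r$. The equation for $e$ then gives $e_s=0$ for every $s$. A point of $\B_o\cap\B'_o$ would be the first point of both sets after some rational $s$. So the intersection is empty almost surely. \qed

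\section{The finite model: proof of Theorem~\ref{th:finite}}\label{sec:finite}

We use the following known results on a single copy.

\begin{theorem}[{\cite[Theorems 1 and 2]{RT}, \cite[Theorem 1.5]{CFT}}]\label{th:RT}
Equation \eqref{eq:RT} has a unique solution. The function $\varphi$ vanishes on $[0,1)$, and is continuous and positive on $[1,\infty)$. Under \eqref{eq:regime}, $\sup_{t\le t_*}|v_k^n(t)-v_k(t)|\to0$ in probability, for every $k$.
\end{theorem}

By Dini's theorem, $\sum_{k>K}v_k(t)\to0$ as $K\to\infty$, uniformly on $[0,t_*]$. Let $n\eta_n$ be the largest size of a cluster of $\G^1$ or $\G^2$ during $[0,t_*]$. It follows that $\eta_n\to0$ in probability.

We do not know whether the pair of graphs has a deterministic limit. We therefore work with limit points of empirical measures, in the spirit of \cite{Sznitman}.

\subsection{The limit points}

Let $C^i$ be the cluster of a vertex in $\G^i_t$. The \emph{state} of this vertex is
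\[
z=(z_0,z_1,z_2):=\big(|C^1\cap C^2|,\,|C^1\setminus C^2|,\,|C^2\setminus C^1|\big)\in E:=\{1,2,\dots\}\times\{0,1,\dots\}^2 .
\]
We write $|z|_i:=z_0+z_i$ and $\mathbf e:=(1,0,0)$. Let $\nu^n_t$ be the empirical law of the states.

A fire in $\G^1$ sends the state $z$ of each burnt vertex to $\rho^1z:=(1,0,|z|_2-1)$, and leaves the other states unchanged. For $\G^2$, the corresponding map is $\rho^2z:=(1,|z|_1-1,0)$.

Let $p_Kz$ be obtained from $z$ by applying $\rho^i$ for each $i$ with $|z|_i>K$. It belongs to the finite set $E_K:=\{z:|z|_1\vee|z|_2\le K\}$. Let $\HH_K$ be the finite-dimensional space of functions $h$ on $E$ with $h=h\circ p_K$. We write $\|h\|$ for the supremum norm. For a probability measure $\nu$ on $E$, define
\begin{align*}
\LL_\nu h(z):=\int\nu(dy)\Big\{(1-\eps)z_0\big[h(z+y)-h(z)\big]&+(z_1+\eps z_0)\big[h(z+(0,|y|_1,0))-h(z)\big]\\
&+(z_2+\eps z_0)\big[h(z+(0,0,|y|_2))-h(z)\big]\Big\}.
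\end{align*}

Let $h\in\HH_K$. If $|z|_1>K$, only the growth of the second cluster matters, so
\[
\LL_\nu h(z)=|z|_2\int\nu(dy)\big[h(1,0,|z|_2+|y|_2-1)-h(1,0,|z|_2-1)\big].
\]
This vanishes if also $|z|_2>K$. Comparing with the value at $p_Kz$, and arguing symmetrically for the other copy, we get
\begin{equation}\label{eq:gen}
|\LL_\nu h|\le4K\|h\|,\qquad|\LL_\nu h(z)-\LL_\nu h(p_Kz)|\le4\|h\|\,\ind_{\{z\notin E_K\}} .
\end{equation}

Call \emph{limit path} a family $(\nu_t)_{t\le t_*}$ of probability measures on $E$ with the following three properties. It is continuous in $\ell^1(E)$. Under $\nu_t$, both $|z|_1$ and $|z|_2$ have law $v(t)$. Finally,
\begin{equation}\label{eq:forward}
\forall K,\ \forall h\in\HH_K,\qquad\nu_t(h)=h(\mathbf e)+\int_0^t\nu_s(\LL_{\nu_s}h)\,ds .
\end{equation}

\begin{lemma}\label{lem:compact}
Let $A_n$ be events with $\limsup\Pro(A_n)>0$. Along a subsequence, one can choose outcomes in $A_n$ for which $\nu^n$ converges in $\ell^1(E)$, uniformly in time, to a limit path.
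\end{lemma}

\begin{proof}
Fix $h\in\HH_K$. We first show that $\nu^n$ satisfies \eqref{eq:forward} up to an error that tends to $0$ in probability, uniformly in $t$.

A fire in a cluster larger than $K$ does not change $\nu^n(h)$. Any other fire changes it by at most $2K\|h\|/n$. The total effect of the fires thus has mean $O(\lambda_n)$.

A ring on the pair $\{x,w\}$ affects the value of $h$ only at vertices that lie in a cluster of size at most $K$ containing $x$ or $w$. There are at most $4K$ such vertices. The martingale associated with the rings therefore has variance $O(1/n)$.

To compute the compensator, fix a vertex with clusters $C^1$ and $C^2$. Suppose first that both have size at most $K$. For all but $4Kn\eta_n$ vertices $w$, the two clusters of $w$ are disjoint from $C^1\cup C^2$. A ring between such a $w$ and a vertex of $C^1\cup C^2$ produces exactly the transitions of $\LL$, with $y$ the state of $w$. If only $C^i$ has size at most $K$, only its growth matters, and it suffices to exclude $w\in C^i$. So the drift of $\nu^n_t(h)$ is $\nu^n_t(\LL_{\nu^n_t}h)+O(\eta_n)$.

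Take a basis of each $\HH_K$. Together with the errors of Theorem~\ref{th:RT}, we have countably many errors, each tending to $0$ in probability. Along a subsequence, we can therefore choose outcomes in $A_n$ for which they all tend to $0$.

For these outcomes, the functions $t\mapsto\nu^n_t(h)$ are asymptotically equi-Lipschitz by \eqref{eq:gen}. Moreover, $\limsup_n\sup_t\nu^n_t(E\setminus E_K)\to0$ as $K\to\infty$. The Arzel\`a--Ascoli theorem gives a further subsequence that converges uniformly in $\ell^1(E)$. Since $(\nu,\nu')\mapsto\nu'(\LL_\nu h)$ is a bounded bilinear form, the limit satisfies \eqref{eq:forward}.
\end{proof}

The nonlinear equation \eqref{eq:forward} may have several solutions. Once the input is frozen, however, it has only one.

\begin{lemma}\label{lem:unique}
Let $\nu$ be a limit path. Let $(\tilde\nu_t)$ be probability measures on $E$ such that
\[
\tilde\nu_t(h)=h(\mathbf e)+\int_0^t\tilde\nu_s(\LL_{\nu_s}h)\,ds
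\]
for all $K$ and all $h\in\HH_K$. Then $\tilde\nu=\nu$.
\end{lemma}

\begin{proof}
Fix $t$, $K$ and $h\in\HH_K$. Let $h_s\in\HH_K$ solve $\partial_sh_s=-\LL_{\nu_s}h_s$ on $E_K$, with $h_t=h$. This is the backward equation of a Markov chain on $E_K$, so $\|h_s\|\le\|h\|$. By \eqref{eq:gen},
\[
|\tilde\nu_t(h)-h_0(\mathbf e)|=\Big|\int_0^t\tilde\nu_s\big(\LL_{\nu_s}h_s-(\LL_{\nu_s}h_s)\circ p_K\big)\,ds\Big|\le4\|h\|\int_0^t\tilde\nu_s(E\setminus E_K)\,ds .
\]
The same bound holds for $\nu$. Take $h=\ind_{\{z\}}\circ p_K$ and let $K\to\infty$. We obtain $\tilde\nu_t(z)=\nu_t(z)$.
\end{proof}

\subsection{From limit points to couplings}

Let $J$ be the set of states $z$ for which exactly one of $|z|_1$ and $|z|_2$ equals $1$. Thus $I_n(t)=\nu^n_t(J)$.

\begin{lemma}\label{lem:couple}
Let $\nu$ be a limit path, and let $F$ be as in point 2 of Proposition~\ref{prop:examples}. Then $F$ satisfies (E), and there is an $\eps$-coupling such that
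\[
\forall t\le t_*,\qquad\tfrac12e^{-2t_*}D(t)\le\nu_t(J)\le2\eps t+2\int_0^t\varphi(s)\,ds .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a branching population.}
Consider individuals that belong to copy 1, to copy 2, or to both. A state $z$ describes $z_0$ individuals in both copies and $z_i$ in copy $i$ only.

Independently of the others, each individual has common births at rate $1-\eps$ and births of kind $i$ at rate $\eps$. At a birth at time $r$, a litter is drawn according to $\nu_r$. Its members keep their membership of copy $i$ only if the parent belongs to copy $i$ and the birth is common or of kind $i$. Individuals left in no copy are discarded.

While it is finite, the state of the population jumps according to $\LL_{\nu_r}$. The size of copy $i$, taken alone, jumps from $k$ to $k+l$ at rate $kv_l(r)$. Let $T^i$ be its explosion time. Let $m_s$ be the law of $(T^1,T^2)$ for a population started at time $s$ with law $\nu_s$. Both marginals of $m_s$ are $F_s$.

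\medskip\noindent\textbf{Step 2: a tagged individual.}
Start at time $0$ from one individual $o$, belonging to both copies. Each time copy $i$ explodes, remove from copy $i$ all individuals other than $o$. This has no effect on the other copy.

The litters of $o$, with their descendants and before any removal, are independent populations. Their birth times and explosion times form a Poisson process of intensity $dr\,\kappa_r(dt,dt')$. After an explosion of copy $i$, the next one is the first explosion of copy $i$ among the litters born since. So the explosion times of the two copies are exactly $\B$ and $\B'$. They are finite in number, and the state $Z_t$ of the population belongs to $E$ at all times.

Let $h\in\HH_K$. Just before an explosion of copy $i$, its size exceeds $K$. So $h(Z_t)$ does not jump at explosions. It changes only at births whose parent belongs to a copy of current size at most $K$, and these occur at a bounded rate. Hence
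\[
h(Z_t)-\int_0^t\LL_{\nu_s}h(Z_s)\,ds
\]
is a martingale. By Lemma~\ref{lem:unique}, $Z_t$ has law $\nu_t$.

By the Markov property at time $s$, the first explosion times after $s$, namely $(N(s),N'(s))$, have law $m_s$. Thus $F$ is a solution and $m$ is an $\eps$-coupling.

\medskip\noindent\textbf{Step 3: the burning intensity.}
The individual $o$ is alone in copy 1 at time $t$ exactly when it has had no birth in that copy since the last explosion, or since time $0$ if there was none. If $R$ denotes the burning intensity, we get
\[
v_1(t)=e^{-t}+\int_{[0,t]}e^{-(t-s)}R(ds).
\]
Comparing with \eqref{eq:RT} gives $R(ds)=\varphi(s)\,ds$. By Theorem~\ref{th:RT}, (E) holds.

\medskip\noindent\textbf{Step 4: the two bounds.}
Suppose that $o$ has exactly one birth in $[0,t]$, that this birth is common, and that its litter satisfies $T^1\wedge T^2\le t<T^1\vee T^2$. Then $Z_t\in J$. This event has probability $(1-\eps)e^{-(1+\eps)t}D(t)$, which gives the lower bound.

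Conversely, $Z_t\in J$ requires an explosion in $[0,t]$, or a birth of $o$ in $[0,t]$ that is not common. This gives the upper bound.
\end{proof}

Limit paths exist by Lemma~\ref{lem:compact}. So Lemma~\ref{lem:couple} also proves point 2 of Proposition~\ref{prop:examples}.

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By Lemma~\ref{lem:couple} and Theorem~\ref{th:key}, there are constants $c',C'>0$, depending only on $t_*$, such that every limit path satisfies
\[
\nu_t(J)\le C'(\eps+(t-1)_+)\ \text{ on }[0,t_*],\qquad\nu_t(J)\ge c'(t-1)\ \text{ on }[1+C'\eps,t_*].
\]
Take $c:=c'/2$ and $C:=2C'$. Suppose that one of the two limits in the theorem fails at some time $t$. Apply Lemma~\ref{lem:compact} to the events on which the corresponding inequality is violated. Since $I_n(t)=\nu^n_t(J)$, we obtain a limit path that violates one of the two bounds above. This is a contradiction.
\end{proof}

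\end{document}
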